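\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Orth}{O}

\title[Meyer's theorem for amenable groups]{A short proof of Meyer's theorem \\ for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machado proved that every approximate lattice $\La$ of an amenable $\sigma$-compact locally compact group is contained in, and commensurable to, a model set. We give a short self-contained proof. A truncated convolution with the indicator function of $\La$ is a Hilbert--Schmidt operator, and this produces the internal group of the cut-and-project scheme in one step, as a group of isometries of a Hilbert space. Neither the Massicot--Wagner iteration nor model theory is needed.
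\end{abstract}

\maketitle

\section{Introduction}

A subset $\La$ of a group is a \emph{$K$-approximate subgroup}, in the sense of Tao \cite{Tao}, if $e\in\La=\La^{-1}$ and $\La^2\subset F\La$ for a set $F$ with at most $K$ elements. An approximate subgroup $\La$ of a locally compact group $G$ is \emph{uniformly discrete} if $e$ is an isolated point of $\La^2$. If in addition $G=\La\cF$ for a Borel set $\cF$ of finite left Haar measure, then $\La$ is an \emph{approximate lattice}. This is Hrushovski's definition \cite{Hru20}. It includes the uniform approximate lattices of Bj\"orklund and Hartnick \cite{BH}, for which $\cF$ is compact.

The basic examples come from lattices in products. A \emph{cut-and-project scheme} $(G,H,\Delta)$ consists of locally compact groups $G$, $H$ and a lattice $\Delta\subset G\times H$ whose projection to $G$ is injective and whose projection to $H$ has dense image. Each symmetric relatively compact neighbourhood $W_0$ of the identity in $H$ determines a \emph{model set}
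$$P_0(G,H,\Delta,W_0):=\{g\in G : (g,h)\in\Delta \text{ for some } h\in W_0\}.$$
Two subsets of $G$ are \emph{commensurable} if finitely many left translates of each cover the other. Meyer \cite{Meyer} showed that approximate lattices of abelian groups are commensurable to model sets, and Bj\"orklund and Hartnick asked for a non-commutative version \cite[Problem 1]{BH}. After treating nilpotent and soluble Lie groups \cite{MacNil,MacSol}, Machado settled the question for all amenable groups \cite[Theorem 1.7]{Mac}. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Meyer's theorem for amenable groups]\label{thm:main}
Let $\La$ be an approximate lattice in an amenable $\sigma$-compact locally compact group $G$. There is a model set $P$ with $\La\subset P\subset\La^5$. In particular, $\La$ is contained in and commensurable to a model set.
\end{theorem}

The difficulty is to find the group $H$. As in \cite{Mac}, we look for it as the target of a good model, a notion that goes back to Hrushovski \cite{Hru12} and Breuillard--Green--Tao \cite{BGT}.

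\begin{definition}
A \emph{good model} of an approximate subgroup $\Xi$ is a homomorphism $f$ from the group $\langle\Xi\rangle$ generated by $\Xi$ to a locally compact group $H$, such that $f(\Xi)$ is relatively compact and $f^{-1}(U)\subset\Xi$ for some neighbourhood $U$ of the identity in $H$.
\end{definition}

Call an approximate subgroup \emph{amenable} if it carries an invariant mean (Definition \ref{def:amenable} below). The core of the paper is a new proof of the following result, which is due to Hrushovski \cite{Hru12} and Massicot--Wagner \cite{MW}.

\begin{theorem}[Existence of good models]\label{thm:model}
If $\La$ is an amenable approximate subgroup of an abstract group, then $\La^4$ has a good model with dense image.
\end{theorem}

Hrushovski's proof rests on his model-theoretic stabiliser theorem. The proof used in \cite{Mac}, which is now the standard one (see \cite{RF}), is combinatorial and has three stages. An increment argument of Sanders \cite{San} and Massicot--Wagner, related to work of Croot and Sisask \cite{CS}, gives an approximate subgroup commensurable to $\La$ with a high power inside $\La^4$. Repeating it gives a nested sequence of approximate subgroups. Finally, this sequence is turned into a group topology, and the group is completed.

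We replace these stages by one application of Bessel's inequality. It shows that the vector $\eta=\one_\La*\one_\La$, in the $L^2$-space of the mean, has a relatively compact $\La$-orbit. The group $H$ is then the closure of $\langle\La\rangle$ in the orthogonal group of the cyclic subspace generated by $\eta$, and $U=\{h\in H:\langle h\eta,\eta\rangle>0\}$.

We also shorten the construction of the mean. In \cite[\S 5]{Mac} it is first defined locally, by means of a Borel section, and then extended. We use a section too, but we count its translates with multiplicity, so that one formula defines the mean and makes its invariance evident. The last step, which takes the graph of the good model as the lattice, is the same as in \cite[\S 3]{Mac}. No result from the papers above is assumed. The other theorems of \cite{Mac}, such as those on non-discrete closed approximate subgroups, are not reproved here.

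The analytic ideas are classical. Compactness of convolution operators is the basis of the Peter--Weyl theorem \cite{PW}, and Weil used $L^2$-methods to recover a locally compact group from a countably additive invariant measure \cite[Appendice I]{Weil}; the kinship between Weil's work and the Sanders--Croot--Sisask method is noted in \cite{Mac}. The use of a fourfold convolution to find structure in a fourfold product set is due to Bogolyubov \cite{Bog} and, with invariant means, to F{\o}lner \cite{Fol}. Related constructions appear in Szegedy's limit theory for functions on groups \cite{Sze}, and in work of Baake and Moody \cite{BM}, who build abelian internal groups from almost periodic autocorrelations. Our contribution is to make this kind of argument work for a non-commutative approximate subgroup and a finitely additive measure.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and constructs the section. The mean is built in Section \ref{sec:amenable}. Theorem \ref{thm:model} is proved in Section \ref{sec:model}, and Theorem \ref{thm:main} in Section \ref{sec:cut}.

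\section{Preliminaries}\label{sec:prelim}

Locally compact groups are Hausdorff and Hilbert spaces are real. A locally compact group $G$ is \emph{amenable} if there is a positive linear functional $M$ on $L^\infty(G)$ that is invariant under left translations and satisfies $M(1)=1$.

Throughout, $\La$ is a $K$-approximate subgroup and $\Gamma:=\langle\La\rangle=\bigcup_{n\geq1}\La^n$. We fix $F$ with $|F|\leq K$ and $\La^2\subset F\La$. After discarding the translates that miss $\La^2$ we have $F\subset\Gamma$. By induction,
\begin{equation}\label{eq:cover}
\La^n\subset F^{n-1}\La\qquad(n\geq1).
\end{equation}

\begin{lemma}\label{lem:section}
Suppose that $\La$ is uniformly discrete in a $\sigma$-compact locally compact group $G$. Then:
\begin{enumerate}
\item each $\La^n$ has finite intersection with each compact set, and $\Gamma$ is countable;
\item there is a Borel set $S\subset G$ such that the translates $\lambda S$, $\lambda\in\La$, are pairwise disjoint and $G=\La^2S$.
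\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a symmetric open neighbourhood of $e$ with $V^2\cap\La^2=\{e\}$. A left translate of $V$ contains at most one point of $\La$, so (1) follows from \eqref{eq:cover} and $\sigma$-compactness.

For (2), write $G=\bigcup_{n\geq1}Vg_n$ and put
$$S_n:=Vg_n\setminus\La^2(S_1\cup\dots\cup S_{n-1}),\qquad S:=\bigcup_{n\geq1}S_n.$$
These sets are Borel because $\La^2$ is countable, and $Vg_n\subset\La^2S$ for all $n$. Suppose that $\lambda s=\lambda's'$ with $\lambda,\lambda'\in\La$ and $s,s'\in S$. Then $s\in\La^2s'$ and $s'\in\La^2s$, so $s$ and $s'$ lie in the same $S_n$. Hence $s's^{-1}\in V^2\cap\La^2=\{e\}$, and $\lambda=\lambda'$.
\end{proof}

\section{Amenable approximate subgroups}\label{sec:amenable}

Let $\cB(\La)$ be the algebra of bounded real functions on $\Gamma$ that vanish outside some power of $\La$. The group $\Gamma$ acts on it by $(\gamma a)(x):=a(\gamma^{-1}x)$.

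\begin{definition}\label{def:amenable}
The approximate subgroup $\La$ is \emph{amenable} if there is a $\Gamma$-invariant positive linear functional $m$ on $\cB(\La)$ with $m(\one_\La)=1$.
\end{definition}

Such a functional is the same thing as the integral against an invariant finitely additive measure. For a subset $A$ of a power of $\La$ and a bounded function $c$ on $\Gamma$, we therefore write $m(A):=m(\one_A)$ and $\int_Ac(x)\,dm(x):=m(\one_Ac)$.

\begin{proposition}\label{prop:mean}
A uniformly discrete approximate subgroup $\La$ of an amenable $\sigma$-compact locally compact group $G$ is amenable.
\end{proposition}

\begin{proof}
Let $M$ be a left-invariant mean on $L^\infty(G)$ and let $S$ be as in Lemma \ref{lem:section}. For $a\in\cB(\La)$ set
$$m(a):=M\Big(\sum_{x\in\Gamma}a(x)\one_{xS}\Big).$$
A point of $G$ lies in $xS$ for at most one $x$ in any given left translate of $\La$, hence for at most $K^{n-1}$ elements $x\in\La^n$ by \eqref{eq:cover}. So the sum is a bounded Borel function, and $m$ is well defined, linear and positive. Replacing $a$ by $\gamma a$ translates the sum on the left by $\gamma$, so $m$ is invariant. Since $G=\La^2S$, we have $1\leq m(\La^2)\leq Km(\La)$. Thus $m(\La)>0$, and we may rescale $m$.
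\end{proof}

\section{Good models}\label{sec:model}

In this section $\La$ is an amenable approximate subgroup and $m$ is as in Definition \ref{def:amenable}. Let $\cH$ be the Hilbert space obtained from $\cB(\La)$ and the form $\langle a,b\rangle:=m(ab)$ by dividing out the null vectors and completing. We use the same symbol for a function and its class. Left translation gives an orthogonal representation $\pi$ of $\Gamma$ on $\cH$, and the vectors $\one_{x\La}=\pi(x)\one_\La$ have norm $1$.

\subsection{A vector with a relatively compact orbit}

\begin{lemma}\label{lem:vector}
There is a non-zero vector $\eta\in\cH$ such that:
\begin{enumerate}
\item $\pi(\La)\eta$ is relatively compact in $\cH$;
\item $\langle\pi(\gamma)\eta,\eta\rangle=0$ for all $\gamma\in\Gamma\setminus\La^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\cH$, the function
$$Tv:x\longmapsto\one_{\La^2}(x)\,\langle\one_{x\La},v\rangle$$
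belongs to $\cB(\La)$, so it defines a vector of $\cH$. If $v_1,\dots,v_r$ are orthonormal, then Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{i=1}^r\|Tv_i\|^2=\int_{\La^2}\sum_{i=1}^r\langle\one_{x\La},v_i\rangle^2\,dm(x)\leq m(\La^2)\leq K.
\end{equation}
Hence $T:\cH\to\cH$ is a bounded Hilbert--Schmidt operator, and so $T$ and $T^*$ are compact. Put $\eta:=T^*\one_\La$, that is,
\begin{equation}\label{eq:eta}
\langle\eta,v\rangle=\int_\La\langle\one_{x\La},v\rangle\,dm(x)\qquad(v\in\cH).
\end{equation}
Since $x\La\subset\La^2$ for $x\in\La$, we get $\langle\eta,\one_{\La^2}\rangle=1$. So $\eta\neq0$.

Let $\lambda\in\La$. Using $\lambda\La\subset\La^2$, the invariance of $m$ and \eqref{eq:eta} in turn, we find for all $v\in\cH$ that
$$\langle\one_{\lambda\La},Tv\rangle=\int_{\lambda\La}\langle\one_{x\La},v\rangle\,dm(x)=\int_\La\langle\one_{\lambda x\La},v\rangle\,dm(x)=\langle\eta,\pi(\lambda)^{-1}v\rangle.$$
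Thus $\pi(\lambda)\eta=T^*\one_{\lambda\La}$ lies in the image of the unit ball under $T^*$, which proves (1).

Finally, two applications of \eqref{eq:eta} give
$$\langle\pi(\gamma)\eta,\eta\rangle=\int_\La\Big(\int_\La m(x\La\cap\gamma y\La)\,dm(y)\Big)\,dm(x).$$
If $\gamma\notin\La^4$, then $\La^2\cap\gamma\La^2=\emptyset$ and the integrand vanishes. This proves (2).
\end{proof}

\begin{remark}
The sum in \eqref{eq:bessel} is finite, and the order of integration is never changed. This is why finite additivity of $m$ suffices.
\end{remark}

\subsection{Construction of the model}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $\eta$ be as in Lemma \ref{lem:vector}, and let $\cH_0$ be the closed linear span of $\pi(\Gamma)\eta$. With the topology of pointwise convergence in norm, the orthogonal group $\Orth(\cH_0)$ is a Hausdorff topological group. Define
$$f(\gamma):=\pi(\gamma)|_{\cH_0},\qquad H:=\overline{f(\Gamma)}\subset\Orth(\cH_0).$$

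We first show that $f(\La)$ is relatively compact in $H$. The vectors $v$ for which $\pi(\La)v$ is totally bounded form a closed linear subspace of $\cH$. This subspace contains $\pi(\gamma)\eta$ for every $\gamma\in\Gamma$, by Lemma \ref{lem:vector}(1) and the inclusion $\La\gamma\subset F^n\La$ for $\gamma\in\La^n$. So it contains $\cH_0$. By Tychonoff's theorem, the pointwise closure $C$ of $f(\La)$ in the space of all maps $\cH_0\to\cH_0$ is compact. Each $h=\lim f(\lambda_i)\in C$ is a linear isometry, and it is onto. Indeed, given $v\in\cH_0$, the symmetry of $\La$ lets us pass to a subnet along which $f(\lambda_i)^{-1}v$ converges to some $w$, and then
$$\|hw-v\|=\lim\|f(\lambda_i)w-v\|=\lim\|w-f(\lambda_i)^{-1}v\|=0.$$
Thus $C$ is a compact subset of $H$, and so is $C^4\supset f(\La^4)$.

Now $U:=\{h\in H:\langle h\eta,\eta\rangle>0\}$ is an open neighbourhood of the identity, and $f^{-1}(U)\subset\La^4$ by Lemma \ref{lem:vector}(2). As $f(\Gamma)$ is dense in $H$,
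$$U\subset\overline{U\cap f(\Gamma)}\subset\overline{f(\La^4)}\subset C^4.$$
So $H$ is locally compact and $f:\Gamma\to H$ is a good model of $\La^4$.
\end{proof}

\section{From good models to cut-and-project schemes}\label{sec:cut}

We need the following standard criterion, and include its proof for completeness.

\begin{lemma}\label{lem:lattice}
Let $\Delta$ be a discrete subgroup of a $\sigma$-compact locally compact group $L$ with left Haar measure $\mu$. If $L=\Delta D$ for a Borel set $D$ with $\mu(D)<\infty$, then $\Delta$ is a lattice.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:section}, $\Delta$ is countable and has a Borel fundamental domain $E$. In particular $\mu(E)>0$. For any Borel set $B$ with $\Delta B=L$,
$$\mu(E)\leq\sum_{\delta\in\Delta}\mu(E\cap\delta B)=\sum_{\delta\in\Delta}\mu(\delta^{-1}E\cap B)=\mu(B).$$
Taking $B=D$ shows that $\mu(E)<\infty$. Taking $B=Ez$ for all $z\in L$ then shows that $L$ is unimodular. So $\mu|_E$ projects to a non-zero finite $L$-invariant measure on $\Delta\backslash L$.
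\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mean} and Theorem \ref{thm:model}, $\La^4$ has a good model $f:\Gamma\to H$ with dense image. Choose a symmetric, open, relatively compact neighbourhood $U$ of the identity in $H$ with $f^{-1}(U)\subset\La^4$. By density $H=f(\Gamma)U$, so $H$ is $\sigma$-compact. The graph
$$\Delta:=\{(\gamma,f(\gamma)):\gamma\in\Gamma\}\subset G\times H$$
projects injectively to $G$ and densely to $H$. It is discrete: if $V$ is a compact neighbourhood of $e$ in $G$, then $\Delta\cap(V\times U)$ injects into $\La^4\cap V$, which is finite by Lemma \ref{lem:section}.

Write $G=\La\cF$ with $\cF$ Borel of finite measure, and let $(g,h)\in G\times H$. Choose $\gamma\in\Gamma$ with $f(\gamma)^{-1}h\in U$, and then $\lambda\in\La$ with $\lambda^{-1}\gamma^{-1}g\in\cF$. We obtain
$$(\gamma\lambda,f(\gamma\lambda))^{-1}(g,h)\in\cF\times f(\La)U.$$
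The set $f(\La)U$ is open and relatively compact, so $\cF\times f(\La)U$ is Borel and has finite Haar measure. By Lemma \ref{lem:lattice}, $\Delta$ is a lattice, and $(G,H,\Delta)$ is a cut-and-project scheme.

Finally, $W_0:=U\cup f(\La)$ is a symmetric relatively compact neighbourhood of the identity in $H$. Its model set is
$$P:=P_0(G,H,\Delta,W_0)=f^{-1}(W_0)=f^{-1}(U)\cup\La\ker f.$$
Since $\ker f\subset f^{-1}(U)\subset\La^4$, we conclude that $\La\subset P\subset\La^5\subset F^4\La$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
M.~Baake and R.~V. Moody.
\newblock Weighted Dirac combs with pure point diffraction.
\newblock {\em J. Reine Angew. Math.}, 573:61--94, 2004.

\bibitem{BH}
M.~Bj\"orklund and T.~Hartnick.
\newblock Approximate lattices.
\newblock {\em Duke Math. J.}, 167(15):2903--2964, 2018.

\bibitem{Bog}
N.~Bogolio\`uboff.
\newblock Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes.
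\newblock {\em Ann. Chaire Phys. Math. Kiev}, 4:185--205, 1939.

\bibitem{BGT}
E.~Breuillard, B.~Green, and T.~Tao.
\newblock The structure of approximate groups.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 116:115--221, 2012.

\bibitem{CS}
E.~Croot and O.~Sisask.
\newblock A probabilistic technique for finding almost-periods of convolutions.
\newblock {\em Geom. Funct. Anal.}, 20(6):1367--1396, 2010.

\bibitem{Fol}
E.~F{\o}lner.
\newblock Generalization of a theorem of Bogolio\`uboff to topological abelian groups.
\newblock {\em Math. Scand.}, 2:5--18, 1954.

\bibitem{Hru12}
E.~Hrushovski.
\newblock Stable group theory and approximate subgroups.
\newblock {\em J. Amer. Math. Soc.}, 25(1):189--243, 2012.

\bibitem{Hru20}
E.~Hrushovski.
\newblock Beyond the Lascar group.
\newblock arXiv:2011.12009, 2020.

\bibitem{MacNil}
S.~Machado.
\newblock Approximate lattices and Meyer sets in nilpotent Lie groups.
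\newblock {\em Discrete Anal.}, Paper No.~1, 18 pp., 2020.

\bibitem{Mac}
S.~Machado.
\newblock Closed approximate subgroups: compactness, amenability and approximate lattices.
\newblock arXiv:2011.01829, 2020.

\bibitem{MacSol}
S.~Machado.
\newblock Infinite approximate subgroups of soluble Lie groups.
\newblock {\em Math. Ann.}, 382(1--2):285--301, 2022.

\bibitem{MW}
J.-C. Massicot and F.~O. Wagner.
\newblock Approximate subgroups.
\newblock {\em J. \'Ec. polytech. Math.}, 2:55--64, 2015.

\bibitem{Meyer}
Y.~Meyer.
\newblock {\em Algebraic numbers and harmonic analysis}.
\newblock North-Holland, 1972.

\bibitem{PW}
F.~Peter and H.~Weyl.
\newblock Die Vollst\"andigkeit der primitiven Darstellungen einer geschlossenen kontinuierlichen Gruppe.
\newblock {\em Math. Ann.}, 97:737--755, 1927.

\bibitem{RF}
A.~Rodr\'{\i}guez Fanlo.
\newblock A short note on the Massicot--Wagner method.
\newblock arXiv:2509.17904, 2025.

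\bibitem{San}
T.~Sanders.
\newblock On a nonabelian Balog--Szemer\'edi-type lemma.
\newblock {\em J. Aust. Math. Soc.}, 89(1):127--132, 2010.

\bibitem{Sze}
B.~Szegedy.
\newblock Limits of functions on groups.
\newblock {\em Trans. Amer. Math. Soc.}, 370(11):8135--8153, 2018.

\bibitem{Tao}
T.~Tao.
\newblock Product set estimates for non-commutative groups.
\newblock {\em Combinatorica}, 28(5):547--594, 2008.

\bibitem{Weil}
A.~Weil.
\newblock {\em L'int\'egration dans les groupes topologiques et ses applications}.
\newblock Hermann, Paris, 1940.

\end{thebibliography}

\end{document}
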